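\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Snu}{S^\nu}
\newcommand{\amin}{\alpha_{\min}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\rid}{\underline\partial^+}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\newtheorem{theo}{Theorem}
\newtheorem{propo}{Proposition}[section]
\newtheorem{lemm}[propo]{Lemma}
\newtheorem{coro}[propo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\title{Convexity and duality of the multiscale spaces $\Snu$\\ by rearrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aubry and Bastin found the exponents $p$ for which Jaffard's space $\Snu$ is
locally $p$-convex, and computed its dual. We give short proofs of both
theorems. Once the coefficients of each scale are sorted by size, one half of
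each theorem reduces to the bound $\sum_{n\le 2^j}1/n\le 1+j$, and the other
half to a test on sequences supported by a single scale. The same estimates
identify the strong topology of the dual, with no convexity assumption.
\end{abstract}

\section{Introduction}

In multifractal analysis one measures a function by counting, scale by scale,
its wavelet coefficients above a given threshold. Prescribing the growth of
these counts leads to the spaces $\Snu$ of Jaffard~\cite{J}.

Counting functions are poorly suited to convex combinations and scalar
products. The remedy in the theory of Lorentz spaces is to pass to their
inverses, the decreasing rearrangements~\cite{BS,H}. It works especially well
for $\Snu$, where any loss that is polynomial in the scale $j$ is harmless. We
use it to reprove the main theorems of Aubry and Bastin~\cite{AB}.

\paragraph{Notations.}
Sequences are elements $x=(x_{j,k})$ of $\Omega:=\C^\Lambda$, where $\Lambda$
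is the set of pairs of integers with $j\ge0$ and $0\le k<2^j$. We put
\[
 N_j(x,\lambda):=\#\{k:|x_{j,k}|\ge\lambda\}.
\]
The truncation $P_Jx$ agrees with $x$ at the scales $j\le J$ and vanishes at
the others. The symbol $\wedge$ denotes a minimum, and
$\inf\emptyset=+\infty$.

\subsection{The spaces $\Snu$}

An \emph{admissible profile} is a non-decreasing, right-continuous function
$\nu:\R\to\{-\infty\}\cup[0,1]$ for which
$\amin:=\inf\{\alpha:\nu(\alpha)\ge0\}$ is finite. (The degenerate case
$\amin=-\infty$ is treated in a remark in \S\,\ref{sec:conv}.)

\begin{defi}
The space $\Snu$ consists of the $x\in\Omega$ such that, for every
$\alpha\in\R$,
\[
 \lim_{\eps\to0^+}\limsup_{j\to\infty}
 \frac1j\log_2N_j\bigl(x,2^{-(\alpha+\eps)j}\bigr)\le\nu(\alpha).
\]
\end{defi}

\subsection{The natural topology}\label{sec:top}

For $\alpha\in\R$ and $\eps,r>0$, let
\begin{equation}\label{eq:V}
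 V(\alpha,\eps,r):=\bigl\{x\in\Omega:
 N_j(x,r2^{-\alpha j})\le r2^{(\nu(\alpha)+\eps)j}\text{ for all }j\bigr\},
\end{equation}
where the bound is read as $0$ if $\nu(\alpha)=-\infty$. These sets increase
with $r$, and the distance $d_{\alpha,\nu(\alpha)+\eps}(x)$ of \cite{ABDJ,AB}
is the infimum of the $r$ such that $x\in V(\alpha,\eps,r)$. We take from
Aubry, Bastin, Dispa and Jaffard~\cite{ABDJ} only the basic description of the
space and its topology:
\begin{itemize}
\item $x\in\Snu$ if and only if, for all $\alpha$ and $\eps$, there is an $r$
with $x\in V(\alpha,\eps,r)$;
\item $\Snu$ is a topological vector space in which the finite intersections
of the sets $\Snu\cap V(\alpha,\eps,r)$ form a basis of $0$-neighbourhoods.
\end{itemize}

\subsection{Earlier work}

The convexity criterion, a family of defining $p$-norms, the dual and (in the
locally convex case) its strong topology are Theorems 1 to 4 of~\cite{AB}.
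Pseudoconvexity and the Schwartz property were obtained later in~\cite{AB2}.

The proofs in \cite{AB} are the simplest that we know of in the literature.
They cut a sequence into layers according to the size of its coefficients. For
convexity, each layer is placed in its own Besov space. For duality, both
sequences are layered and the products of layers are estimated in four cases;
the reverse inclusion comes from a diagonal construction of a divergent
pairing. The strong topology is reached through the Montel property and De
Wilde's closed graph theorem.

None of these steps is needed below. We do keep two ideas from \cite{AB}:
convexity is disproved by adding disjoint blocks of equal coefficients, and a
functional is tested on blocks that match its phases. Averaging a
rearrangement to obtain a $p$-norm is a classical device~\cite{BS,H}.

\subsection{Outline of the paper}

In \S\,\ref{sec:prel} the definition of $\Snu$ is rewritten in terms of
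rearrangements. The convexity criterion is proved in \S\,\ref{sec:conv} and
the dual is computed in \S\,\ref{sec:prof}--\ref{sec:dual}. Two complements,
which these proofs do not use, cover the other two theorems of \cite{AB}. In
\S\,\ref{sec:besov} we recover their $p$-norms. In \S\,\ref{sec:strong} we
identify the strong topology, including the non-locally convex case that was
left open there.

\section{Preliminaries}\label{sec:prel}

\subsection{Inverse profile}

For $\beta\in[0,1]$ let
$a(\beta):=\inf\{\alpha:\nu(\alpha)\ge\beta\}\in[\amin,+\infty]$. As $\nu$ is
non-decreasing and right-continuous,
\begin{equation}\label{eq:inv}
 a(\beta)\le\alpha\iff\beta\le\nu(\alpha).
\end{equation}
In particular $a$ is non-decreasing and lower semicontinuous. The
\emph{convexity index} of \cite{AB} is
\[
 p_0:=1\wedge\inf_{0\le\nu(\alpha)<1}\rid\nu(\alpha),
 \qquad\text{where}\quad
 \rid\nu(\alpha):=\liminf_{h\to0^+}\frac{\nu(\alpha+h)-\nu(\alpha)}h .
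\]

\begin{lemm}\label{lem:lip}
If $p_0>0$, then $a$ is finite and $1/p_0$-Lipschitz on $[0,1]$.
\end{lemm}

\begin{proof}
Let $0\le\gamma<\beta\le1$, $0<q<p_0$ and $h:=(\beta-\gamma)/q$. We claim that
$\nu(\alpha)\ge\gamma$ implies $\nu(\alpha+h)\ge\beta$. Since $\nu$ is
non-decreasing, there is a largest $t\in[0,h]$ with
$\nu(\alpha+t)\ge\gamma+qt$. If the claim failed, we would have $t<h$ and
$0\le\nu(\alpha+t)<1$. Then $\rid\nu(\alpha+t)>q$, against the maximality of
$t$. Thus $a(\beta)\le a(\gamma)+(\beta-\gamma)/q$. Let $q\to p_0$, and note
that $a(0)=\amin$ is finite.
\end{proof}

\subsection{Rearrangements}

For real $t\in[1,2^j]$, let $x_j^*(t)$ be the $\lceil t\rceil$-th largest of
the numbers $|x_{j,k}|$, $0\le k<2^j$. Then
\begin{equation}\label{eq:star}
 x_j^*(t)<\lambda\iff N_j(x,\lambda)<t .
\end{equation}

\begin{defi}
The \emph{gauge} associated with a function $g:[0,1]\to\R$ is
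\[
 [x]_g:=\sup_{j\ge0}\ \sup_{0\le\beta\le1}2^{g(\beta)j}\,x_j^*(2^{\beta j}).
\]
We denote by $\G(\nu)$ the set of continuous $g$ such that $g<a$ on $[0,1]$.
\end{defi}

Gauges are homogeneous in $x$ and increase with $g$. The set $\G(\nu)$ is
stable under finite maxima. For $g\in\G(\nu)$ the lower semicontinuous
function $a-g$ attains its infimum, so
\begin{equation}\label{eq:room}
 g+\eps\in\G(\nu)\quad\text{for some }\eps>0 .
\end{equation}

\begin{propo}\label{prop:gauge}
A sequence $x$ belongs to $\Snu$ if and only if $[x]_g<\infty$ for all
$g\in\G(\nu)$. The balls $\{x\in\Snu:[x]_g<r\}$, with $g\in\G(\nu)$ and $r>0$,
form a basis of $0$-neighbourhoods.
\end{propo}

\begin{proof}
Let $g\in\G(\nu)$. The relatively open sets
\[
 O(\alpha,\eps):=\{\beta\in[0,1]:g(\beta)<\alpha,\ \nu(\alpha)+\eps<\beta\}
\]
cover $[0,1]$: given $\beta$, take $g(\beta)<\alpha<a(\beta)$ and use
\eqref{eq:inv}. If $x\in V(\alpha,\eps,\frac12)$ and
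$\beta\in O(\alpha,\eps)$, then \eqref{eq:star} gives
$x_j^*(2^{\beta j})<2^{-\alpha j}\le2^{-g(\beta)j}$ for all $j$. Taking a
finite subcover, we see that $[\cdot]_g\le1$ on a $0$-neighbourhood of $\Snu$.
By homogeneity, $[\cdot]_g$ is finite on $\Snu$ and all its balls are
$0$-neighbourhoods.

Conversely, fix $\alpha$ and $\eps$, and put $\beta:=\nu(\alpha)+\eps/2$. If
$\alpha<\amin$, let $g\equiv\alpha$. Otherwise let $g$ be the continuous
function equal to $\amin-1$ up to $\nu(\alpha)$, equal to $\alpha$ from
$\beta$ on, and affine in between, restricted to $[0,1]$. In both cases
$g\in\G(\nu)$ by \eqref{eq:inv}, and for all $x\in\Omega$ and $r>0$,
\[
 [x]_g<r\quad\Longrightarrow\quad
 N_j(x,r2^{-\alpha j})\le2^{\beta j}\ \text{ for all }j .
\]
(This is trivial if $\beta>1$, and follows from \eqref{eq:star} otherwise.)
Hence, if $[x]_g<\infty$, then $x\in V(\alpha,\eps,r)$ for large $r$. Also,
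for a given $r$, the bound $[x]_g<r$ implies the inequality in \eqref{eq:V} at
every scale such that $2^{-\eps j/2}\le r$. At the finitely many other scales,
the count is zero once $[x]_g$ is small enough. So $V(\alpha,\eps,r)$ contains
a ball of $[\cdot]_g$.
\end{proof}

\subsection{Atoms and truncations}

\begin{defi}
An \emph{atom} of scale $j$ and exponent $\alpha\ge\amin$ is a sequence with
at most $2^{\nu(\alpha)j}$ non-zero coefficients, all at scale $j$ and of
modulus at most $2^{-\alpha j}$. The set of all atoms of scale $j$ is denoted
by $A_j$.
\end{defi}

\begin{lemm}\label{lem:atom}
\textup{(i)} For every $g\in\G(\nu)$ there is $\eps>0$ such that
$[z]_g\le2^{-\eps j}$ for all $j$ and all $z\in A_j$. In particular the set of
all atoms is bounded in $\Snu$.

\textup{(ii)} For every $x\in\Snu$, $P_Jx\to x$ in $\Snu$.
\end{lemm}

\begin{proof}
Take $\eps$ as in \eqref{eq:room}. Let $z\in A_j$ have exponent $\alpha$, with
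$j\ge1$ (the case $j=0$ is obvious). If $z_j^*(2^{\beta j})\ne0$, then
$\beta\le\nu(\alpha)$, so $g(\beta)+\eps<a(\beta)\le\alpha$. This gives (i).
For (ii), note that $[x-P_Jx]_g\le2^{-\eps J}[x]_{g+\eps}$.
\end{proof}

\section{Local geometry}

\subsection{The convexity criterion}\label{sec:conv}

Let $0<p\le1$. A set is \emph{absolutely $p$-convex} if it contains
$\sum\theta_ix_i$ whenever it contains $x_1,\dots,x_m$ and
$\sum|\theta_i|^p\le1$. A space is \emph{locally $p$-convex} if such sets form
a basis of $0$-neighbourhoods. This holds if its topology is defined by
\emph{$p$-norms}, that is, by absolutely homogeneous functionals that are
positive off $0$ and whose $p$-th powers are subadditive.

To turn a gauge into a $p$-norm, we replace the $n$-th largest coefficient by
the $\ell^p$ mean of the $n$ largest ones. When $a$ is $1/p$-Lipschitz, this
costs only a harmonic sum.

\begin{theo}[{\cite[Theorem 1]{AB}}]\label{th:conv}
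Let $0<p\le1$. The space $\Snu$ is locally $p$-convex if and only if
$p\le p_0$.
\end{theo}

\begin{proof}
\emph{Suppose that $p\le p_0$.} By Lemma~\ref{lem:lip}, $a$ is
$1/p$-Lipschitz. The functions $a-\eps$, $\eps>0$, thus belong to $\G(\nu)$,
and by \eqref{eq:room} their gauges suffice to define the topology. Put
\begin{equation}\label{eq:pnorm}
 \|x\|_\eps:=\sup_{j,\beta}\,2^{(a(\beta)-\eps)j}
 \Bigl(\frac1n\sum_{i=1}^nx_j^*(i)^p\Bigr)^{1/p},
 \qquad n=\lceil2^{\beta j}\rceil .
\end{equation}
The inner sum is the maximum of $\sum_{k\in F}|x_{j,k}|^p$ over the sets $F$
of $n$ positions, so $\|\cdot\|_\eps^p$ is subadditive.

Fix $j$, $\beta$ and $1\le i\le n$, and choose $\gamma\in[0,\beta]$ with
$2^{\gamma j}=i\wedge2^{\beta j}$. Then $x_j^*(i)=x_j^*(2^{\gamma j})$ and
$2^{(\beta-\gamma)j}\le n/i$, whence
\[
 \bigl(2^{(a(\beta)-\eps)j}x_j^*(i)\bigr)^p
 \le2^{p(a(\beta)-a(\gamma))j}\,[x]_{a-\eps}^p
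 \le\frac ni\,[x]_{a-\eps}^p .
\]
Averaging over $i$ and using $\sum_{i\le2^j}1/i\le1+j$, we obtain
\[
 [x]_{a-2\eps}\le\|x\|_{2\eps}
 \le\Bigl(\sup_j\,(1+j)^{1/p}2^{-\eps j}\Bigr)[x]_{a-\eps}.
\]
So the $\|\cdot\|_\eps$ are $p$-norms that define the topology of $\Snu$.

\emph{Suppose that $p>p_0$.} There are $\alpha$ and $q$ with
$0\le\nu(\alpha)<1$ and $\rid\nu(\alpha)<q<p$, and then $h,\eps>0$ such that
\[
 \nu(\alpha+h)+\eps<\nu(\alpha)+qh\le1 .
\]
Assume that $V(\alpha+h,\eps,1)$ contains an absolutely $p$-convex
$0$-neighbourhood $U$. By Lemma~\ref{lem:atom} there is $\lambda>0$ such that
$\lambda z\in U$ for every atom $z$. Scale $j$ has room for
$m:=\lfloor2^{qhj}\rfloor$ disjointly supported atoms $z_1,\dots,z_m$, each
with $\lfloor2^{\nu(\alpha)j}\rfloor$ coefficients equal to $2^{-\alpha j}$.
The sequence $\lambda m^{-1/p}(z_1+\dots+z_m)$ lies in $U$, and it has
\[
 \text{at least }\tfrac14\,2^{(\nu(\alpha)+qh)j}
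 \text{ coefficients of size at least }\lambda2^{-(\alpha+qh/p)j}.
\]
For large $j$ this number exceeds $2^{(\nu(\alpha+h)+\eps)j}$ and this size
exceeds $2^{-(\alpha+h)j}$. That contradicts $U\subset V(\alpha+h,\eps,1)$.
\end{proof}

\paragraph{Remark.}
The theorem also holds if $\amin=-\infty$ is allowed. If $\nu\equiv1$, then
$p_0=1$ and $\Snu$ is $\Omega$ with the product topology. Otherwise $p_0=0$,
for if $p_0>0$ the claim in the proof of Lemma~\ref{lem:lip}, with $\gamma=0$
and $\beta=1$, would give $\nu\equiv1$. The second half of the proof then
applies, since it only needs the atoms of one exponent $\alpha$ to be bounded.
They are bounded in $S^\mu$, where $\mu=\nu$ on $[\alpha,\infty)$ and
$\mu=-\infty$ elsewhere, and $S^\mu$ embeds continuously in $\Snu$ by
\eqref{eq:V}.

\subsection{Description by Besov spaces}\label{sec:besov}

The $p$-norms \eqref{eq:pnorm} depend on a single parameter. The two-parameter
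family of \cite{AB} can be recovered from them. Assume that $p:=p_0>0$, and
write
\[
 \|x\|_{b^s_{p,\infty}}:=\sup_j2^{(s-1/p)j}
 \Bigl(\sum_k|x_{j,k}|^p\Bigr)^{1/p},\qquad
 \|x\|_{b^s_{\infty,\infty}}:=\sup_{j,k}2^{sj}|x_{j,k}| .
\]
For $\alpha\in I:=\{\alpha:0\le\nu(\alpha)<1\}$, $\eps>0$ and
$s:=\alpha+(1-\nu(\alpha))/p-\eps$, let
\[
 K_{\alpha,\eps}(x):=\inf\bigl\{\|x'\|_{b^s_{p,\infty}}
 +\|x''\|_{b^\alpha_{\infty,\infty}}:x=x'+x''\bigr\}.
\]

\begin{coro}[{\cite[Theorem 2]{AB}}]
The $K_{\alpha,\eps}$ and the norms of the spaces
$b^{\amin-\eps}_{\infty,\infty}$ define the topology of $\Snu$. One may
restrict $\alpha$ to a dense subset of $I$ and $\eps$ to a sequence tending
to~$0$.
\end{coro}

\begin{proof}
The norm of $b^{\amin-\eps}_{\infty,\infty}$ is the gauge of a constant in
$\G(\nu)$. Put $\beta:=\nu(\alpha)+p\eps$, so that $s-1/p=\alpha-\beta/p$. To
bound $K_{\alpha,\eps}$ from above we may decrease $\eps$ and assume
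$\beta\le1$. Letting $x'$ carry the $\lceil2^{\beta j}\rceil$ largest
coefficients of each scale gives
$K_{\alpha,\eps}(x)\le(2^{1/p}+1)\|x\|_\delta$, where
$\delta:=a(\beta)-\alpha>0$.

The converse is Chebyshev's inequality, as in \cite{AB}. If $r\le1$ and
$K_{\alpha,\eps}(x)<r^{1+1/p}$, then for a suitable splitting
\[
 N_j(x,2r2^{-\alpha j})\le N_j(x',r2^{-\alpha j})\le r2^{\beta j},
\]
so $x\in V(\alpha,p\eps,2r)$. For $\alpha\notin I$, the set $V(\alpha,\eps,r)$
contains a ball of some $b^{\amin-\delta}_{\infty,\infty}$; when
$\nu(\alpha)=1$ this is because it constrains only finitely many scales.
Finally, right-continuity gives
$V(\tilde\alpha,\tilde\eps,r)\subset V(\alpha,\eps,r)$ when
$\tilde\alpha-\alpha\ge0$ and $\tilde\eps$ are small, which proves the last
assertion.
\end{proof}

\section{Duality}

Let $\scal xy:=\sum_{j,k}x_{j,k}\overline{y_{j,k}}$. On finitely supported
sequences, a continuous linear form on $\Snu$ equals $\scal{\cdot}y$ for a
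unique $y\in\Omega$. By Lemma~\ref{lem:atom}(ii) the form is determined by
$y$, and we regard $(\Snu)'$ as a subset of $\Omega$ in this way.

\subsection{The dual profile and its inverse}\label{sec:prof}

\begin{defi}[\cite{AB}]
For $\alpha'\in\R$ let
$t:=\alpha'+\inf\{\alpha:\nu(\alpha)-\alpha>\alpha'\}$. The \emph{dual
profile} is given by $\nu'(\alpha'):=t\wedge1$ if $t\ge0$, and
$\nu'(\alpha'):=-\infty$ if $t<0$. For $\eps>0$ we set
$\nu'_\eps(\alpha'):=\nu'(\alpha'-\eps)$.
\end{defi}

Let $\beta\in[0,1]$. The inequality $\beta\le\nu'(\alpha')$ says that
$\beta\le\alpha+\alpha'$ whenever $\nu(\alpha)>\alpha+\alpha'$, that is,
$\beta\wedge\nu(\alpha)\le\alpha+\alpha'$ for all $\alpha$. Therefore
\begin{equation}\label{eq:dualinv}
 \beta\le\nu'(\alpha')\iff a'(\beta)\le\alpha',\qquad\text{where}\quad
 a'(\beta):=\sup_{\alpha\ge\amin}\bigl((\beta\wedge\nu(\alpha))-\alpha\bigr).
\end{equation}
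The function $a'$ is finite and $1$-Lipschitz. The sets $\{\nu'\ge\beta\}$ are
the closed half-lines $[a'(\beta),\infty)$, so $\nu'$ is admissible, with
inverse $a'$. The inverse of $\nu'_\eps$ is $a'+\eps$. Taking
$\alpha=a(\beta)$ in the supremum when this number is finite, we get
\begin{equation}\label{eq:young}
 a(\beta)+a'(\beta)\ge\beta .
\end{equation}

\subsection{The dual space}\label{sec:dual}

We use the elementary rearrangement inequality \cite[Theorem 368]{HLP}, which
in our notation reads
$\sum_k|x_{j,k}y_{j,k}|\le\sum_{n=1}^{2^j}x_j^*(n)y_j^*(n)$.

\begin{theo}[{\cite[Theorem 3]{AB}}]\label{th:dual}
For every admissible profile,
$\displaystyle(\Snu)'=\bigcup_{\eps>0}S^{\nu'_\eps}$.
\end{theo}

\begin{proof}
\emph{Let $y\in S^{\nu'_{3\eps}}$.} Since $a'+2\eps\in\G(\nu'_{3\eps})$, the
gauge $[y]_{a'+2\eps}$ is finite. By \eqref{eq:young}, the function
$g(\beta):=\beta-a'(\beta)-\eps$ belongs to $\G(\nu)$. Writing an integer
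$n\in[1,2^j]$ as $2^{\beta j}$, we find
\[
 x_j^*(n)\,y_j^*(n)\le\frac{2^{-\eps j}}n\,[x]_g\,[y]_{a'+2\eps}.
\]
Summation over $n$ and $j$ gives
\begin{equation}\label{eq:pair}
 \sum_{j,k}|x_{j,k}y_{j,k}|
 \le\Bigl(\sum_j(1+j)2^{-\eps j}\Bigr)[x]_g\,[y]_{a'+2\eps},
\end{equation}
so $y\in(\Snu)'$.

\emph{For the reverse inclusion}, put $M_j(y):=\sup_{z\in A_j}|\scal zy|$ for
$y\in\Omega$. Given $\alpha\ge\amin$ and $\beta\in[0,1]$, select the
$\lfloor2^{(\beta\wedge\nu(\alpha))j}\rfloor$ largest coefficients of $y$ at
scale $j$. Let $z$ be the atom carried by these positions, with modulus
$2^{-\alpha j}$ and with the phases of $y$. Then
\[
 M_j(y)\ge\scal zy
 \ge\tfrac12\,2^{((\beta\wedge\nu(\alpha))-\alpha)j}\,y_j^*(2^{\beta j}).
\]
Multiply by $2^{\eps j}$ and take the supremum over $\alpha$, $\beta$ and $j$.
By \eqref{eq:dualinv},
\begin{equation}\label{eq:test}
 [y]_{a'+\eps}\le2\sup_j2^{\eps j}M_j(y).
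\end{equation}
If now $y\in(\Snu)'$, the corresponding form is bounded by $C[\cdot]_g$ for
some $C$ and some $g\in\G(\nu)$. Lemma~\ref{lem:atom}(i) provides $\eps>0$
such that $M_j(y)\le C2^{-\eps j}$ for all $j$, so $[y]_{a'+\eps}\le2C$. Every
element of $\G(\nu'_\eps)$ lies below $a'+\eps$, hence $y\in S^{\nu'_\eps}$ by
Proposition~\ref{prop:gauge}.
\end{proof}

\subsection{The strong topology}\label{sec:strong}

The dual carries two natural topologies. The \emph{strong} one is that of
uniform convergence on the bounded subsets of $\Snu$. The \emph{inductive} one
is the finest locally convex topology for which all the inclusions of the
spaces $S^{\nu'_\eps}$ are continuous. These spaces increase, with continuous
inclusions, as $\eps$ decreases, so any sequence $\eps_m\searrow0$ gives the
same inductive topology.

For $p_0=1$ the next result is \cite[Theorem 4]{AB}. Its proof merges
countably many weights into one, a standard device for K\"othe
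spaces~\cite{BMS}.

\begin{theo}
For every admissible profile, the strong and inductive topologies on $(\Snu)'$
coincide.
\end{theo}

\begin{proof}
Each gauge $[\cdot]_g$, $g\in\G(\nu)$, is bounded on bounded sets. So
\eqref{eq:pair} shows that $S^{\nu'_{3\eps}}$ embeds continuously in the
strong dual, and the inductive topology is the finer one.

Conversely, let $W$ be an absolutely convex $0$-neighbourhood for the
inductive topology. For each integer $m\ge1$, the set
\[
 D_m:=\{y\in\Omega:M_j(y)\le2^{-j/m}\text{ for all }j\}
\]
is bounded in $S^{\nu'_{1/m}}$ by \eqref{eq:test}. Hence $r_mD_m\subset W$ for
some $r_m\in(0,1]$. Put
\[
 \rho_j:=\max_{m\ge1}2^{-m}r_m2^{-j/m},\qquad
 B:=\bigcup_j\rho_j^{-1}A_j .
\]
For every $\eps>0$ the sequence $2^{-\eps j}/\rho_j$ is bounded, as one sees
by taking $m\ge1/\eps$. By Lemma~\ref{lem:atom}(i), $B$ is bounded in $\Snu$.

Let $y\in(\Snu)'$ lie in the polar of $B$, so that $M_j(y)\le\rho_j$ for all
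$j$. Group the scales $j\le J$ according to an index $m$ at which the maximum
$\rho_j$ is attained. This expresses $P_Jy$ as a finite sum
$\sum_m2^{-m}y^m$ with $y^m\in r_mD_m\subset W$, whence $P_Jy\in W$. By
Theorem~\ref{th:dual}, $y$ belongs to some $S^{\nu'_\eps}$, and
Lemma~\ref{lem:atom}(ii) in that space gives $y-P_Jy\in W$ for large $J$. Thus
$2W$ contains the polar of $B$, and $W$ is a strong $0$-neighbourhood.
\end{proof}

\end{document}
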